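# Logarithmically slowed decay of exciton coherence driven by correlation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the long-time behavior of the coherent exciton polarization with retarded exciton-exciton correlation, for pulses of any strength and without a slowly varying approximation or linearization. For a two-exciton spectral density that starts as $\omega^\alpha$, we prove that coherence survives if and only if $\alpha>1$. The rates differ from those of the accepted Markov-like solution. For $2/7\le\alpha<1$ the density falls as $t^{\alpha-1}\ln t$, with a coefficient independent of the pulse, and the phase drifts as $\ln\ln t$. At $\alpha=1$ the density falls as $\ln\ln t/\ln t$. For $\alpha>1$ the approach to the limit has a renormalized amplitude. The collective oscillations die out at every excitation strength.

PACS numbers: 71.35.Lk, 42.50.Md, 78.47.+p

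---

How long a polarization created by a short laser pulse stays coherent is a basic question of ultrafast optics. In a semiconductor, coherence can be lost even without phonons or disorder, because two coherent excitons can scatter into a pair with opposite momenta.

Mean-field theory misses this process. The theory of correlation in a dilute exciton gas goes back to Keldysh and Kozlov [1]. In nonlinear optics, correlation enters through a retarded two-exciton memory function [2,3], which has since been analyzed in terms of the $T$ matrix [4]. Equations of similar structure describe atomic condensates coupled to a continuum of pairs [5,6].

Östreich and Sham [7] studied the resulting Gross-Pitaevskii equation with memory. By taking the polarization out of the memory integral, they found a crossover from decaying to surviving coherence at the spectral exponent $\alpha=1$. By linearizing, they found fast collective modes. We know of no later treatment of the long-time problem that removes these approximations. The closest rigorous results concern other equations: Volterra equations with positive kernels [8], whose frequency-domain technique we adapt, and nonlinear oscillators coupled to a field [9].

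Here we remove both approximations. We prove that the crossover is correctly located, and we show that the slowly varying solution gives the wrong asymptotic rate above, at, and below it.

In the frame rotating at the exciton frequency, the polarization obeys [7]

$$
i\dot P=\frac{\beta}{2}|P|^2P-\frac12\Big(1-\frac{|P|^2}{n_c}\Big)\Omega-\frac{i}{2}P^*\int_0^tF(t-t')P(t')^2\,dt' . \tag{1}
$$

Here $\beta$ is the mean-field interaction, $n_c$ the Pauli blocking density, and $\Omega(t)$ the Rabi frequency, whose phase includes any detuning. We choose the time unit so that the pulse occupies $0\le t\le1$. We assume only that $P$ is continuously differentiable there, with $P(0)=0$ and $P(1)\ne0$. If $P(1)=0$, the polarization remains zero afterwards.

For the memory function we take

$$
F(t)=\int_0^\infty\omega\,\nu(\omega)e^{-i\omega t}d\omega,\qquad \nu(\omega)=A\,\omega^{\alpha-1}f(\omega),\qquad\int_0^\infty\nu\,d\omega=\beta , \tag{2}
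$$

with $A,\alpha>0$. The last condition is the sum rule of Ref. [7], whose spectral density is $\rho=\omega\nu/F(0)$. The function $f$ is smooth and positive on $[0,\infty)$, with $f(0)=1$. It and its derivatives decrease faster than any power. The model of Ref. [7] is $f=e^{-\omega/\omega_F}$.

We use the abbreviations

$$
u=P^2,\qquad n=|u|,\qquad\gamma=1-\alpha,\qquad\theta=\pi\gamma/2,\qquad a=A\,\Gamma(\alpha).
$$

For smooth, rapidly decreasing $\varphi$ and $\lambda>0$, the standard endpoint expansion [10] reads $\int_0^\infty\omega^{\lambda-1}\varphi\,e^{-i\omega t}d\omega=\varphi(0)\Gamma(\lambda)(it)^{-\lambda}+O(t^{-\lambda-1})$. It gives

$$
g(t)\equiv i\beta+\int_0^tF\,dt'=i\int_0^\infty\nu\,e^{-i\omega t}d\omega=a\,e^{i\theta}t^{-\alpha}\,[1+O(1/t)] . \tag{3}
$$

It also shows that $F$ and $g_1\equiv t\dot g+\alpha g=-iA\int_0^\infty\omega^\alpha f'e^{-i\omega t}d\omega$ are $O(t^{-\alpha-1})$, and hence integrable. For $\alpha<1$, the remainder $g_2\equiv g-ae^{i\theta}t^{-\alpha}$ is integrable too.

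The slowly varying approximation of Ref. [7] is the equation $\dot u=-ngu$. With Eq. (3) it predicts

$$
\begin{aligned}
\alpha>1:&\quad u/u_\infty-1\simeq n_\infty\,a e^{i\theta}t^{1-\alpha}/(\alpha-1),\\
\alpha=1:&\quad n\simeq1/(A\ln t),\\
\alpha<1:&\quad n\simeq\gamma\,t^{-\gamma}/(a\cos\theta),\qquad\arg P\simeq-\tfrac12\gamma\tan\theta\,\ln t .
\end{aligned}\tag{4}
$$

We prove instead the following four statements about Eq. (1), for every pulse. Constants $C,c>0$ and error terms may depend on the pulse and on $\nu$, but not on time.

(i) For every $\alpha>0$ the solution exists for all times, $n$ is bounded, and

$$
\int_1^Tt^2|\dot P|^2dt\le C\,J(T),\qquad J(T)\equiv1+\int_0^Tn\,dt . \tag{5}
$$

(ii) For $\alpha>1$, $u$ tends to a limit $u_\infty\neq0$. With $n_\infty=|u_\infty|$ and $\chi=\int_0^\infty\nu\,d\omega/\omega$,

$$
\frac{u(t)}{u_\infty}=1+\frac{n_\infty}{1+\chi n_\infty}\,\frac{a\,e^{i\theta}}{\alpha-1}\,t^{1-\alpha}+o(t^{1-\alpha}). \tag{6}
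$$

(iii) For $\alpha=1$,

$$
n(t)=\frac{\ln\ln t-\ln\ln\ln t+O(1)}{A\ln t}. \tag{7}
$$

(iv) For $2/7\le\alpha<1$, with some constant $\phi_\infty$,

$$
\begin{aligned}
n(t)&=\frac{(1-\alpha)\sin(\pi\alpha)\sin(\pi\alpha/2)}{\pi a}\;\frac{\ln t+O(\sqrt{\ln t})}{t^{1-\alpha}},\\
\arg P(t)&=\phi_\infty-\tfrac12\cot(\pi\alpha/2)\,\ln\ln t+O(1/\sqrt{\ln t}).
\end{aligned}\tag{8}
$$

For $0<\alpha<2/7$, either Eq. (8) holds or $c\le t^{1-\alpha}n\le C$ for all $t\ge1$.

We begin with an exact reformulation. Let $*$ denote convolution over $[0,t]$, and let $\|\cdot\|_T$ be the $L^2(0,T)$ norm. Define

$$
Q=g*u,\qquad q=\dot Q=i\beta u+F*u=g*\dot u .
$$

Multiplication of Eq. (1) by $2P$ gives

$$
\dot u=-n\,q=-n\;g*\dot u\qquad(t\ge1). \tag{9}
$$

The pair amplitudes $b_\omega=\int_0^te^{-i\omega(t-t')}u(t')dt'$ satisfy $\partial_t|b_\omega|^2=2\,\mathrm{Re}(u^*b_\omega)$, while $\dot n=-\mathrm{Re}(u^*\,F*u)$. Therefore

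$$
N=n+\tfrac12\int_0^\infty\omega\,\nu\,|b_\omega|^2d\omega
$$

is conserved after the pulse. This is the total number of coherent and paired excitons, as for atoms [5,6]. Thus $n\le N$, and the solution continues for all times. Equation (9) also gives $|d\ln n/dt|\le|q|$. Hence $n$ never vanishes after the pulse, and it stays away from zero if $q$ is integrable.

The rest of the argument rests on one inequality. Let $x$ be continuous on $[1,T]$ and zero elsewhere, let $\hat x(\omega)=\int xe^{i\omega t}dt$, and suppose that $x/n+g*x=h$ on $[1,T]$. We claim that

$$
\int_1^T\frac{|x|^2}{n}\,dt+\int_{-\infty}^\infty|\omega|^{-\gamma}|\hat x|^2d\omega\le C\int_1^Tn\,|h|^2dt , \tag{10}
$$

where the second term is to be omitted if $\alpha\ge1$.

To prove this, consider

$$
R(\omega)=\int_0^\infty g\,e^{i(\omega+i0)t}dt=\int_0^\infty\frac{\nu(\omega')\,d\omega'}{\omega'-\omega-i0}.
$$

Since $\dot g=F$ is integrable, $R$ is continuous for $\omega\ne0$ and vanishes at infinity. It is real and positive for $\omega<0$, and $\mathrm{Im}\,R=\pi\nu>0$ for $\omega>0$. As $\omega\to0$, Eq. (3) gives $R\to\chi>0$ for $\alpha>1$ and $R=A\ln(1/|\omega|)+O(1)$ for $\alpha=1$. For $\alpha<1$ it gives $|R|\simeq a\Gamma(\gamma)|\omega|^{-\gamma}$.

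It follows that, for a large enough constant $K$,

$$
M(\omega)\equiv\mathrm{Re}\,R+K\,\mathrm{Im}\,R+\frac1{2N}\ge0,\qquad\text{and}\quad M\ge c|\omega|^{-\gamma}\ \text{ if }\alpha<1 .
$$

Negative and large frequencies need no choice of $K$. At small positive frequencies, $\mathrm{Re}\,R>0$ if $\alpha\ge1$, and $\mathrm{Im}\,R\ge c|R|$ if $\alpha<1$. On the remaining compact interval, $\mathrm{Im}\,R$ has a positive minimum.

Multiply the equation for $x$ by $x^*$ and integrate. Parseval's formula, applied with $ge^{-\epsilon t}$ and $\epsilon\to0$, yields

$$
\int\frac{|x|^2}{n}\,dt+\frac1{2\pi}\int R\,|\hat x|^2d\omega=\int x^*h\,dt .
$$

Add $K$ times the imaginary part to the real part, and use $n\le N$:

$$
\frac12\int\frac{|x|^2}{n}\,dt+\frac1{2\pi}\int M|\hat x|^2d\omega\le(1+K)\Big|\int x^*h\,dt\Big| .
$$

The Cauchy-Schwarz inequality now gives Eq. (10).

We apply this first to $z=t\dot u+\gamma u$, which measures the departure of $u$ from the power $t^{-\gamma}$. Since $t\,(g*\dot u)=g*(t\dot u)+(g+t\dot g)*u$, we have

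$$
tq=g*z+g_1*u . \tag{11}
$$

By Eq. (9), $z/n=\gamma u/n-tq$ for $t\ge1$. So the restriction of $z$ to $[1,T]$ is an admissible $x$, with

$$
h=\gamma u/n-g_1*u+O(t^{-\alpha}). \tag{12}
$$

The last term comes from the values of $z$ during the pulse. This $h$ is bounded, and therefore

$$
\int_1^T\frac{|z|^2}{n}\,dt\le CJ(T),\qquad\|z\|_T^2\le CJ(T). \tag{13}
$$

Because $|z|^2/n=|2t\dot P+\gamma P|^2$, statement (i) follows.

Consider next $\alpha>1$, where $g$ is integrable. Put $V(T)=\int_0^T|\dot u|dt$ and $X(T)=(\int_T^\infty|\dot u|^2dt)^{1/2}$, which is finite by Eq. (5). For $T\ge2$, let $\zeta$ rise linearly from 0 at $t=T$ to 1 at $t=2T$ and be constant elsewhere. Then $x=\zeta\dot u$, cut off at any upper time, is admissible with

$$
h(t)=\int_0^tg(t-t')\,[\zeta(t')-\zeta(t)]\,\dot u(t')\,dt' .
$$

This vanishes for $t<T$. The range $t'<T/2$ contributes at most $Ct^{-\alpha}V(T/2)$. By Young's inequality, the remaining range contributes an $L^2$ norm of at most $\epsilon(T)X(T/2)$, where $\epsilon(T)=\int_0^\infty|g|\min(1,t/T)\,dt\to0$. Equation (10) gives

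$$
X(2T)\le CT^{1/2-\alpha}V(T/2)+C\epsilon(T)X(T/2).
$$

Take $T_j=4^jT_0$ with $T_0$ large, and set $Z_j=T_j^{\alpha-1/2}X(T_j)$. Then $Z_{j+1}\le CV(T_j)+Z_j/2$, so $Z_j\le C[1+V(T_j)]$. By Cauchy-Schwarz,

$$
V(T_{j+1})-V(T_j)\le\sqrt3\,T_j^{1-\alpha}Z_j\le CT_j^{1-\alpha}[1+V(T_j)].
$$

Since $\sum_jT_j^{1-\alpha}$ converges, $V$ and $Z_j$ are bounded. Consequently

$$
X(t)=O(t^{1/2-\alpha}),\qquad\int_t^\infty|\dot u|\,dt'=O(t^{1-\alpha}). \tag{14}
$$

Thus $u$ converges. The limit is nonzero because $q=g*\dot u$ is integrable.

To find the tail, let $H(t)=\int_t^\infty g\,dt'$. Then $H(0)=\chi$ and $H\simeq ae^{i\theta}t^{1-\alpha}/(\alpha-1)$. Equation (9) says that $\partial_t(H*\dot u)=(\chi+1/n)\dot u$. Also,

$$
H*\dot u=H(t)\,u_\infty+o(t^{1-\alpha}).
$$

Here the range $t'<t/2$ gives the main term by dominated convergence. The range $t'>t/2$ gives at most $\|H\|_tX(t/2)=o(t^{1-\alpha})$. Integrating the differential relation from $t$ to $\infty$ and using Eq. (14), we obtain

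$$
H*\dot u=(\chi+1/n_\infty)(u-u_\infty)+O(t^{2-2\alpha}).
$$

The last two displays prove (ii).

In the marginal case $\alpha=1$, the first term of Eq. (12) is absent. The Hölder and Young inequalities give $\int_0^Tn\,|g_1*u|^2dt\le C\int_0^Tn^3dt$. So Eq. (13) holds with $J$ replaced by

$$
I(T)=1+\int_0^Tn^3dt .
$$

Let $G(t)=\int_0^tg\,dt'=A\ln t+O(1)$. Then $Q=G*\dot u$, and $|G(t-t')-G(t)|\le C\ln[t/(t-t')]$. As a function of $t'\in(0,t)$, $t'^{-1}\ln[t/(t-t')]$ has $L^2$ norm $Ct^{-1/2}$. Since $z=t\dot u$, Cauchy-Schwarz gives

$$
Q(t)=G(t)\,u(t)+O\big(\sqrt{I(t)/t}\,\big). \tag{15}
$$

Call $T$ regular if $I(T)\le4Tn(T)^3$. There are arbitrarily large regular times. Otherwise $T\dot I<I/4$ eventually, which gives $I=O(T^{1/4})$ and $n=O(T^{-1/4})$. Equation (11) would then give

$$
\|tq\|_T\le C\ln T\,\|z\|_T+C\|u\|_T=O(T^{1/4}).
$$

This makes $q$ integrable, in contradiction with $n\to0$.

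Let $T$ be large and regular, and put $\lambda=n(T)$. Take the largest interval $[T,T']\subset[T,2T]$ on which $\lambda/2\le n\le2\lambda$. On it $I\le12T\lambda^3$, so the error in Eq. (15) is $O(\lambda)$. Moreover,

$$
\int_T^{T'}|q|\,dt\le\frac1T\Big(\int_T^{T'}\frac{|z|^2}{n}dt\int_T^{T'}\frac{dt}{n}\Big)^{1/2}\le C\lambda .
$$

Comparing Eq. (15) at $t$ and at $T$, we get $|u(t)-u(T)|\le C\lambda/\ln T$. Hence $T'=2T$. Also $I(2T)\le[5+o(1)]T\lambda^3$, so $2T$ is regular. By induction, for all large $t$,

$$
Q=u\,[A\ln t+O(1)],\qquad\int_t^{2t}|q|\,dt'\le Cn(t).
$$

Now consider $Y=|Q|+\ln n=An\ln t+\ln n+O(n)$. By Eq. (9),

$$
\dot Y=\mathrm{Re}\Big[\Big(\frac{Q}{|Q|}-\frac un\Big)^*q\Big]=O\Big(\frac{|q|}{\ln t}\Big).
$$

The variation of $Y$ on $[2^jT,2^{j+1}T]$, $j\ge1$, is therefore at most $Cn(2^jT)/j$. Using only $n\le N$, we find $Y=O(\ln\ln t)$. This forces $n=O(\ln\ln t/\ln t)$. With this improved bound the variations are summable, so $An\ln t+\ln n$ tends to a constant. Solving for $n$ gives (iii).

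For $\alpha<1$ we introduce the scaled quantities

$$
w=t^\gamma u,\qquad r=|w|,\qquad\bar r=t^{-\alpha}J(t),
$$

so that $\dot w=t^{-\alpha}z$. The second term of Eq. (10) controls the variation of $w$. It gives $\int|\omega|^{-\gamma}|\hat z_t|^2d\omega\le CJ(t)$, where $z_t$ is $z$ restricted to $[0,t]$. The pulse adds only a constant to this bound.

Let $\varphi(\tau)=\tau^{-\alpha}$ on $[t',t]$ and zero elsewhere. Integration by parts gives $|\hat\varphi|\le2t'^{-\alpha}/|\omega|$, and splitting the integral at $\tau=1/|\omega|$ gives $|\hat\varphi|\le C|\omega|^{-\gamma}$. Using the first bound for $|\omega|>1/t'$ and the second otherwise, we get $\int|\omega|^\gamma|\hat\varphi|^2d\omega\le Ct'^{-\alpha}$. Since $w(t)-w(t')=\int\varphi z_t\,d\tau$, Cauchy-Schwarz in frequency yields

$$
|w(t)-w(t')|\le C\,t'^{-\alpha/2}J(t)^{1/2}\qquad(0<t'<t,\ t\ge1). \tag{16}
$$

Insert this in $Q=ae^{i\theta}\int_0^t(t-t')^{-\alpha}t'^{-\gamma}w(t')\,dt'+g_2*u$. The result is

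$$
Q=\kappa\,e^{i\theta}w+O\big(1+\sqrt{\bar r}\,\big),\qquad\kappa=\frac{\pi a}{\sin\pi\alpha}. \tag{17}
$$

Equation (17) shows where the logarithm comes from. On the power law $u\propto t^{-\gamma}$ of Eq. (4), $Q$ is constant to leading order, so the force $q$ cancels. The amplitude $w$ must drift in order to sustain the decay.

Suppose first that $r$ is unbounded. Now call $T$ regular if $\bar r(T)\le2r(T)/\alpha$. Any time at which $r$ attains a large running maximum is regular, since there $\bar r\le1+r/\alpha$.

Let $T$ be regular with $\Lambda=r(T)$ large, and let $r_m$ be the maximum of $r$ on $[T,2T]$. Then $J(2T)\le CT^\alpha r_m$, and Eq. (16) gives $r_m\le\Lambda+C\sqrt{r_m}$. Hence

$$
w(t)=w(T)+O(\sqrt\Lambda)\qquad(T\le t\le2T). \tag{18}
$$

It follows that

$$
\bar r(2T)=2^{-\alpha}\bar r(T)+(1-2^{-\alpha})\Lambda/\alpha+O(\sqrt\Lambda)\le2r(2T)/\alpha ,
$$

so $2T$ is regular.

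In the scaled variables, Eq. (9) reads $q=\gamma w/(tr)-\dot w/r$. Equation (13) and Cauchy-Schwarz give $\int_T^{2T}|\dot w|dt\le CT^{-\alpha}J(2T)\le C\Lambda$. With Eq. (18),

$$
\int_T^{2T}\frac{\dot w}{r}\,dt=\frac{w(2T)-w(T)}{\Lambda}+\int_T^{2T}\dot w\Big(\frac1r-\frac1\Lambda\Big)dt=O(\Lambda^{-1/2}).
$$

Equations (17) and (18) also give $w/r=e^{-i\theta}Q(T)/|Q(T)|+O(\Lambda^{-1/2})$. Integrating $q$, we arrive at

$$
Q(2T)=Q(T)\Big[1+\frac{\gamma\ln2\;e^{-i\theta}+O(\Lambda^{-1/2})}{|Q(T)|}\Big]. \tag{19}
$$

Since $\cos\theta>0$, $|Q|$ increases in this step. At regular times $|Q|=\kappa r+O(\sqrt r)$. If the starting value of $\Lambda$ is large enough, $r$ therefore stays large and the step can be repeated indefinitely.

Each doubling adds $\gamma\ln2\cos\theta+O(|Q|^{-1/2})$ to $|Q|$, so

$$
|Q(2^jT)|=j\gamma\ln2\cos\theta+O(\sqrt j).
$$

The $j$th doubling then changes $\arg Q$ by $-\tan\theta/j+O(j^{-3/2})$. Summing these changes, and returning to $w$ through Eqs. (17) and (18), we obtain Eq. (8).

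Suppose instead that $r$ is bounded, so that $J=O(t^\alpha)$. We pass to $s=\ln t$, with a prime for $d/ds$ and $\star$ for convolution on the whole $s$ axis. Both $w$ and $w'=t^\gamma z$ vanish exponentially as $s\to-\infty$. For $s\ge0$, Eqs. (9) and (11) become

$$
y\equiv tq=\frac{\gamma w-w'}{r}=a\,e^{i\theta}\,k\star w'+\varepsilon . \tag{20}
$$

Here $k(s)=(e^s-1)^{-\alpha}$ for $s>0$ and $k=0$ otherwise, and $\varepsilon=g_2*z+g_1*u$. Young's inequality gives $\|\varepsilon\|_T^2\le CJ(T)$. Together with Eq. (13), this yields

$$
\int_s^{s+1}\frac{|w'|^2}{r}\,ds\le C,\qquad\int_s^{s+1}|\varepsilon|^2ds\le Ce^{-\gamma s}. \tag{21}
$$

We first bound $r$ from below. By Eq. (21), the integral of $|w'|$ over a unit interval is at most $C\max\sqrt r$ on that interval. Since $k$ is integrable, $\int_s^{s+1}|y|\,ds\le C$. Equation (20) implies $|(\ln r)'-\gamma|\le|y|$, so $\ln r$ changes by at most $C$ on any unit interval.

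If $r(s_m)\to0$ along a sequence $s_m\to\infty$, then $r$ tends to zero on every window of fixed length around $s_m$, and so does the integral of $|w'|$. Equation (20) then gives $\int_{s_m}^{s_m+1}|y|\,ds\to0$. Thus there is a $\delta>0$ such that, for large $s$, $r(s)<\delta$ implies $r(s+1)>r(s)$. As $\ln r$ can drop by at most $C$ in one step, $r\ge c$. This proves the alternative stated in (iv).

It remains to exclude bounded $r$ when $\alpha\ge2/7$. Let $\mu=\min(\alpha,\gamma)$ and

$$
W(S)=\mathrm{Re}\int_0^Se^{-i\theta}(w'-\mu w)^*\,y\,ds .
$$

We evaluate $W$ with each of the two expressions for $y$ in Eq. (20).

The second expression and Eq. (21) give

$$
W=a\,\mathrm{Re}\int_{-\infty}^S(w'-\mu w)^*\,k\star w'\,ds+O(1).
$$

The binomial series is $k=\sum_{j\ge0}c_je^{-p_js}$, with $c_j>0$ and $p_j=\alpha+j\ge\mu$. For one exponential, put $\psi(s)=\int_0^\infty e^{-p\sigma}w(s-\sigma)d\sigma$. Then $w=\psi'+p\psi$, and the convolution of the exponential with $w'$ is $\psi'$. We have

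$$
\mathrm{Re}[(w'-\mu w)^*\psi']=\tfrac12\big(|\psi'|^2-\mu p|\psi|^2\big)'+(p-\mu)|\psi'|^2 .
$$

Since $|\psi|\le\sup r/p$, the integral of this expression is at least $-\mu\sup r^2/(2p)$. The sum $\sum_jc_j/p_j=\int k\,ds$ is finite, and hence $W(S)\ge-C$.

With the first expression for $y$ and $\eta=w'/w$, the integrand of $W$ is

$$
\cos\theta\,\Big\{(\gamma+\mu)\,r'-r\,\big[\,|\eta|^2+\mu\gamma+(\gamma-\mu)\tan\theta\;\mathrm{Im}\,\eta\,\big]\Big\}.
$$

The square bracket is at least $d=\mu\gamma-\frac14(\gamma-\mu)^2\tan^2\theta$. For $\alpha\ge1/2$, $d=\gamma^2>0$. For $\alpha<1/2$, $d>0$ means

$$
(1-2\alpha)\cot(\pi\alpha/2)<2\sqrt{\alpha(1-\alpha)} .
$$

The left side decreases with $\alpha$ and the right side increases. At $\alpha=2/7$ the inequality holds, because $\cot(\pi/7)<2.08<2\sqrt{10}/3$. Thus $W(S)\le C-d\cos\theta\int_0^Sr\,ds$, which tends to $-\infty$ since $r\ge c$. This contradiction completes the proof of (iv).

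For $\alpha<2/7$ we have not decided which alternative a given pulse selects. Some restriction is unavoidable in an argument based on the scale-invariant part of Eq. (20). With $\varepsilon=0$, that equation has a solution $w=\Lambda e^{-i\xi s}$ of constant modulus whenever $\xi>0$ satisfies

$$
\sum_{j\ge0}\Big[\arctan\frac{\xi}{j+\alpha}-\arctan\frac{\xi}{j+1}\Big]=\frac{\pi\alpha}{2}+\arctan\frac\xi\gamma .
$$

The left side is the phase of $\int ke^{i\xi s}ds=\Gamma(\gamma)\Gamma(\alpha-i\xi)/\Gamma(1-i\xi)$. It is smaller than the right side at $\xi=0$. At $\alpha=1/4$ and $\xi=1/3$, its first four terms add to more than $0.756$, and the rest exceed $\frac34\arctan\frac4{51}>0.058$. The right side is then below $0.811$. Lowering $\alpha$ widens this difference, so a root exists for every $\alpha\le1/4$.

We turn finally to the collective modes. Equation (9) holds at any amplitude and is linear in $\dot u$ once $n(t)$ is given. At fixed $n$, its characteristic equation is $1+nR(\omega)=0$. The self-energy of Ref. [7] is $\Sigma=-\omega R$, so this is their relation $\omega=n\Sigma(\omega)$ without the Goldstone root. Freezing $n$ is therefore the only approximation needed to obtain that relation.

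Statement (i) adds what linear theory cannot decide. Whatever the pulse strength, the root-mean-square value of $\dot P$ on $[T,2T]$ is $O(1/T)$. The nonlinearity can never lock the mode into a persistent oscillation. For $\alpha>1$, Eq. (6) shows further that any remaining oscillation is asymptotically smaller than the nonoscillating tail.

The corrections to Eq. (4) are substantial for the three-dimensional model of Ref. [7], which has $\beta=52\omega_x/3$ and $F(0)\approx14\omega_x^2$, with $\omega_x$ the exciton binding energy. There $\chi=\alpha\beta^2/[(\alpha-1)F(0)]$, or about 43 at $\alpha=2$. At $n_\infty=0.05$ the true tail is then about one third of the slowly varying one. At $\alpha=1/2$, the true density divided by that of Eq. (4) grows as $(\ln t)/2\pi$.

These results concern Eq. (1) with the spectra (2). They do not cover finite-band lattice spectra, for which $\nu$ is not everywhere positive, or the logarithmic threshold of two-dimensional scattering [4]. The laws (7) and (8) are approached slowly, and extrinsic dephasing will cut them off in a real sample.

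In conclusion, we have found the long-time evolution of the correlated exciton polarization for pulses of arbitrary strength. Coherence survives exactly when $\alpha>1$, and the collective oscillations are always transient. The memory cannot be replaced by a time-dependent rate even at arbitrarily late times. It renormalizes the approach to the coherent state for $\alpha>1$, and it slows the loss of coherence by an unbounded factor for $2/7\le\alpha\le1$.

---

[1] L. V. Keldysh and A. N. Kozlov, Sov. Phys. JETP **27**, 521 (1968).

[2] V. M. Axt and A. Stahl, Z. Phys. B **93**, 195 (1994).

[3] Th. Östreich, K. Schönhammer, and L. J. Sham, Phys. Rev. Lett. **74**, 4698 (1995); Phys. Rev. B **58**, 12920 (1998).

[4] R. Takayama, N. H. Kwong, I. Rumyantsev, M. Kuwata-Gonokami, and R. Binder, Eur. Phys. J. B **25**, 445 (2002).

[5] T. Köhler and K. Burnett, Phys. Rev. A **65**, 033601 (2002).

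[6] J. Javanainen and M. Mackie, Phys. Rev. Lett. **88**, 090403 (2002).

[7] Th. Östreich and L. J. Sham, Phys. Rev. Lett. **83**, 3510 (1999). The phase of the tail of $g$ is printed there as $i^{1+\alpha}$. In Eq. (4) we use the value $i^{1-\alpha}$ that follows from the defining integral.

[8] R. C. MacCamy and J. S. W. Wong, Trans. Amer. Math. Soc. **164**, 1 (1972); O. J. Staffans, Trans. Amer. Math. Soc. **218**, 219 (1976); J. A. Nohel and D. F. Shea, Adv. Math. **22**, 278 (1976).

[9] A. Komech and A. Komech, Arch. Ration. Mech. Anal. **185**, 105 (2007).

[10] A. Erdélyi, *Asymptotic Expansions* (Dover, New York, 1956), Sec. 2.8.
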